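\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{On discretizing martingale transport in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to move probability measures on $\R^d$ to a grid of mesh $h$ so that the convex order, and with it the absence of arbitrage, is preserved. On the line, linear interpolation does this with error $O(h)$. For $d\ge2$ we construct an explicit Markov kernel that does it with error $O(\sqrt h)$. No method, linear or not, has a better rate: for $n$ periods the smallest possible error has exact order $\min\{h\sqrt n,\sqrt h\}$. We then show that model-independent prices of European and American options converge along the discretization, in any dimension, for any number of dates and for arbitrary marginals, although these prices are not continuous in the marginals. For compactly supported marginals the approximating problems are finite linear programs with exact martingale constraints. Our results extend a one-dimensional construction of \cite{BHZ}.
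\end{abstract}

\section{Introduction}

We study the discretization of martingale optimal transport in $\R^d$. In this problem the model-independent price of an option is a supremum over martingales with given marginals (see e.g.\ \cite{BHP}). To compute it one replaces the marginals by discrete ones. These must again increase in convex order, for otherwise the discretized market has no martingale measure. On the line this is well understood: see \cite[Section 4.6]{BHZ}, and also \cite{Baker,DS,PW}. For $d\geq2$, Guo and Ob{\l}\'oj \cite{GO} name the loss of the convex order as one of two main obstacles to computation, and they avoid it by relaxing the martingale constraint. In \cite{ACJ} the order is restored afterwards by a Wasserstein projection. Jourdain and Pag\`es \cite{JP2} treat two marginals, quantizing the first from below and the second from above, and prove that the prices converge. Their device does not apply to an intermediate marginal. The second obstacle is that for $d\ge2$ the price is discontinuous in the marginals \cite{BJ}, in contrast to the case $d=1$ \cite{BP,W}. Mattesini and Wiesel \cite{MW} recently obtained continuity for two marginals, provided there are martingale couplings with densities bounded above and away from zero. As far as we know, it has remained open whether an order-preserving discretization exists for $d\geq2$, and how accurate it can be.

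In this paper we answer both questions. The starting point is the argument of Bayraktar, Huang and Zhou \cite{BHZ}: define the discretization through its action on functions, check that it maps convex functions to convex functions, and apply Strassen's theorem. They use linear interpolation on a grid. In several variables interpolation does not preserve convexity, and neither do Bernstein polynomials (see \cite{CD}). Our remedy is to add, before interpolating, a heavy-tailed noise whose size is a \emph{strictly convex} function of the position. The curvature gained in this way exceeds the curvature lost to interpolation, for all convex functions at once.

In the first part of the paper we construct the kernel, together with a finitely supported version, and we find the optimal rate. The kernel has error $O(\sqrt h)$. The matching lower bound holds even for methods that may inspect the whole sequence of marginals. We also show that an order-preserving kernel of accuracy $\eps$ needs at least $c\,\eps^{-(2d-1)}$ points, wherever they are placed, while ours uses $C\eps^{-2d}$.

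In the second part we prove that the prices converge. Every martingale with the original marginals can be lifted to a nearby martingale with the discretized ones. This gives convergence with no assumption on the marginals, and a one-sided error bound of optimal order. For a continuum of marginals, the time step and the mesh may tend to zero independently. We do not prove a two-sided rate (no rate can be uniform in the marginals, see Remark~\ref{rem:rate}), and we do not close the gap between the exponents $2d-1$ and $2d$.

Several ingredients have precedents. That noise of convex size preserves convexity is used in \cite{JP1}, where a given martingale is also rounded date by date, much as in \eqref{J} below. The two scales $h$ and $\sqrt h$ are familiar from wide-stencil schemes for degenerate diffusions \cite{MoW,DJ}. Related obstructions to preserving convexity in several variables appear in \cite{CL,JT}. The lifting is an intertwining in the spirit of \cite{DF}.

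The paper proceeds as follows. Section 2 constructs the kernel and Section 3 proves its optimality. Section 4 treats the convergence of prices. The finitely supported kernel is constructed in the appendix. We first fix the notation.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $B$ for the closed unit ball of $\R^d$, and $\cP(G)$ for the probability measures on $G\subset\R^d$ with finite first moment. The Wasserstein distance is $W_1$. The letters $c,C$ denote positive constants depending only on $d$. The convex order $\mu\preceq\nu$ means that $\int f\,d\mu\le\int f\,d\nu$ for all convex $f:\R^d\to\R$. It is enough to test Lipschitz $f$. We use two known results.
\begin{itemize}
\item[(S)] $\mu\preceq\nu$ if and only if there is a martingale $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$ \cite{Strassen}. If $\mu$ and $\nu$ depend measurably on a parameter, the law of $(X,Y)$ can be chosen to do so as well \cite{LV}.
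\item[(B)] For a real martingale $(M_t)_{t=0}^n$ and $\lambda>0$ we have $\lambda\,\P\big(\sum_t(M_{t+1}-M_t)^2>\lambda^2\big)\le3\,\E|M_n|$ \cite{Burk}.
\end{itemize}

A \emph{kernel} from a convex set $\mathcal X\subset\R^d$ to $G$ is a Borel map $x\mapsto K(x,\cdot)\in\cP(G)$ whose first moment grows at most linearly in $x$. We put $Kf(x)=\int f(y)K(x,dy)$ and $\mu K=\int K(x,\cdot)\mu(dx)$. We call $K$ \emph{centered} if $K(x,\cdot)$ has mean $x$, and \emph{order-preserving} if $\mu\preceq\nu$ in $\cP(\mathcal X)$ implies $\mu K\preceq\nu K$. Then
\begin{equation}\label{crit}
K\text{ is order-preserving}\iff Kf\text{ is convex on $\mathcal X$ for every convex Lipschitz }f.
\end{equation}
For ``$\Leftarrow$'' use (S) and Jensen's inequality. For ``$\Rightarrow$'' take for $\mu$ a point mass and for $\nu$ a two-point measure.

For $h>0$ the multilinear interpolation on the grid $h\Z^d$ is
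$$I_hf(x)=\sum_{y\in h\Z^d}f(y)\prod_{j=1}^d\Big(1-\frac{|x_j-y_j|}{h}\Big)^+.$$
As a kernel, $I_h$ rounds the coordinates of $x$ independently to neighboring grid values. It is centered, with variance at most $dh^2/4$. For $d=1$ it is the discretization used in \cite{BHZ}. Finally, $\xi,\xi_1,\xi_2,\dots$ are independent and uniform on $\{-1,1\}^d$.

\section{An Order-Preserving Discretization}

Let $Z$ be a random vector with the Student density
$$\rho(z)=c_\rho\,(1+|z|^2)^{-(d+6)/2},\qquad z\in\R^d.$$
It has moments of every order below $6$, and $\E|Z|^2=d/4$. Put
$$b=d+12,\qquad\kappa=(16\,d\,b^3)^{1/4},\qquad\eps=\kappa\sqrt h,\qquad\sigma(x)=\eps\sqrt{1+|x|^2}.$$
We define a kernel from $\R^d$ to $h\Z^d$ by
\begin{equation}\label{K}
K^hf(x):=\E\big[(I_hf)\big(x+\sigma(x)Z\big)\big].
\end{equation}
In words, we add the noise $\sigma(x)Z$ to $x$ and round the result.

\begin{lemma}\label{sandwich}
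If $f$ is convex, then $f\le I_hf\le\E f(\cdot+h\xi)$.
\end{lemma}
\begin{proof}
Write $I_hf(x)=\E f(x+\zeta)$, where $\zeta$ has independent centered coordinates in $[-h,h]$. The first inequality is Jensen's. Given $\zeta$, draw independent signs $\xi^j$ with $\P(\xi^j=1\,|\,\zeta)=(1+\zeta^j/h)/2$. The vector $\xi$ of these signs is uniform on $\{-1,1\}^d$, and $\E[h\xi\,|\,\zeta]=\zeta$. Jensen's inequality now gives the second bound.
\end{proof}

The following is our main result.

\begin{theorem}\label{main}
Let $d\ge1$ and $0<h\le\kappa^{-2}$. Then $K^h$ is centered and order-preserving, and
\begin{equation}\label{var}
\int|y-x|^2K^h(x,dy)\le\frac{d\kappa^2}{2}\,h\,(1+|x|^2),\qquad x\in\R^d.
\end{equation}
\end{theorem}

\begin{proof}
Note that $h\le\eps\le1$. The kernel is centered, and its variance is at most $d\sigma(x)^2/4+dh^2/4$. This gives \eqref{var}.

By \eqref{crit} it remains to show that $K^hf$ is convex when $f$ is convex and Lipschitz. Mollifications of $f$ converge uniformly, so we may assume that $f$ is smooth with bounded first and second derivatives. For $x\in\R^d$ and $s>0$ set
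$$u(x,s)=\E f(x+sZ),\qquad v(x,s)=\E\big[(I_hf-f)(x+sZ)\big].$$
Then $K^hf(x)=(u+v)(x,\sigma(x))$. The function $u$ is $C^2$ and jointly convex in $(x,s)$. The function $I_hf-f$ is bounded, and it is nonnegative by Lemma~\ref{sandwich}. Below, $D$ is the derivative in $(x,s)$ and $\Delta$ is the Laplacian in $x$. In particular $\Delta u\ge0$.

\smallskip
\noindent\textbf{Step 1}: We bound the derivatives of $v$ by $v$ itself. The density of $x+sZ$ is
$$p(x,s;y)=c_\rho\,s^6\,|\omega|^{-(d+6)},\qquad\omega=(x-y,s)\in\R^{d+1}.$$
The gradient of $\log|\omega|$ has norm $1/|\omega|$, its Hessian has operator norm $1/|\omega|^2$, and $|\omega|\ge s$. Hence
\begin{equation}\label{logp}
|D\log p|\le b/s,\qquad\|D^2\log p\|\le b/s^2,
\end{equation}
and therefore
\begin{equation}\label{Dp}
|Dp|\le2b^2p/s,\qquad\|D^2p\|\le2b^2p/s^2.
\end{equation}
Integrating against $I_hf-f\ge0$, we see that $v$ is $C^2$ and
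\begin{equation}\label{Dv}
|Dv|\le2b^2v/s,\qquad\|D^2v\|\le2b^2v/s^2.
\end{equation}

\noindent\textbf{Step 2}: We claim that
\begin{equation}\label{vu}
2b^2v(x,s)\le\frac{\eps^4}{4b}\,\Delta u(x,s)\qquad\text{for }s\ge\eps.
\end{equation}
By Lemma~\ref{sandwich}, $v(x,s)\le\E u(x+h\xi,s)-u(x,s)$. The Hessian of $u(\cdot,s)$ is positive semidefinite, so its norm is at most its trace. Since $\E\xi=0$ and $|\xi|^2=d$, Taylor's formula gives
$$v(x,s)\le\frac{dh^2}{2}\sup_{|x'-x|\le h\sqrt d}\Delta u(x',s).$$
For such $x'$ we have $b|x'-x|/s\le b\sqrt d\,h/\eps=b\sqrt d\,\eps/\kappa^2\le1$. Thus $p(x',s;y)\le3p(x,s;y)$ by \eqref{logp}. As $\Delta u=\int p\,\Delta f\,dy$ with $\Delta f\ge0$, it follows that $\Delta u(x',s)\le3\Delta u(x,s)$. Hence $v\le2dh^2\Delta u$. This is \eqref{vu}, because $\eps^4=16db^3h^2$.

\smallskip
\noindent\textbf{Step 3}: We bound $\partial_su$ from below. Since $\nabla[(1+|z|^2)\rho(z)]=-(d+4)\,z\rho(z)$, integration by parts gives
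\begin{equation}\label{us}
\partial_su=\int z\cdot\nabla f(x+sz)\,\rho(z)\,dz=\frac{s}{d+4}\int\Delta f(x+sz)\,(1+|z|^2)\rho(z)\,dz\ge\frac sb\,\Delta u.
\end{equation}
There is no boundary term, since $\nabla f$ is bounded and $(1+|z|^2)\rho(z)=O(|z|^{-d-4})$.

\smallskip
\noindent\textbf{Step 4}: Fix $x$ and a unit vector $\theta$. Put $s=\sigma(x)\ge\eps$ and $w=(\theta,\partial_\theta\sigma(x))\in\R^{d+1}$. Then $|w|^2\le1+\eps^2\le2$, and
$$\partial_\theta^2\sigma(x)=\eps\,\frac{1+|x|^2-(x\cdot\theta)^2}{(1+|x|^2)^{3/2}}\ge\frac{\eps^4}{s^3}.$$
By the chain rule,
$$\partial_\theta^2K^hf(x)=D^2u[w,w]+D^2v[w,w]+(\partial_su+\partial_sv)\,\partial_\theta^2\sigma(x).$$
The first term is nonnegative. By \eqref{Dv} and \eqref{vu}, the second is at least $-\eps^4\Delta u/(2bs^2)$. The same two estimates and $\eps^4\le s^2$ give $|\partial_sv|\le s\Delta u/(4b)$. So $\partial_su+\partial_sv\ge s\Delta u/(2b)$ by \eqref{us}, and the third term is at least $\eps^4\Delta u/(2bs^2)$. Hence $\partial_\theta^2K^hf(x)\ge0$.
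\end{proof}

The measures $K^h(x,\cdot)$ charge the whole grid. On a bounded set, which we scale into $B$, finitely many points suffice. The proof is given in Appendix~\ref{appA}.

\begin{theorem}\label{finite}
There is $h_0=h_0(d)>0$ such that the following holds for $h\le h_0$ with $1/h\in\mathbb N$. There is an explicit centered and order-preserving kernel $\bar K^h$ from $B$ to a set $G_h\subset h\Z^d$ of $(4/h+1)^d+2d$ points, continuous in $x$, with
$$\int|y-x|^2\bar K^h(x,dy)\le Ch,\qquad x\in B.$$
\end{theorem}

\subsection{Necessity of the noise and of its growth}
On the line, $I_h$ leaves grid measures unchanged and has uniformly bounded error. Neither property can be kept for $d\geq2$.

\begin{example}
Let $d=2$ and let $\mu$ be the point mass at the center of a grid square. Let $\nu$ and $\nu'$ be uniform on the endpoints of its two diagonals. Then $\mu\preceq\nu$ and $\mu\preceq\nu'$. An order-preserving map that fixes $\nu$ and $\nu'$ must send $\mu$ to a measure carried by both diagonals, that is, to $\mu$. But $\mu$ is not carried by the grid. In particular $I_h$ is not order-preserving.
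\end{example}

\begin{proposition}
For $d\ge2$ there is no order-preserving kernel $K$ from $\R^d$ to a countable set $G$ such that $\int|y-x|K(x,dy)=o(|x|)$ as $|x|\to\infty$.
\end{proposition}
\begin{proof}
Suppose that $K$ is such a kernel. Choose a unit vector $e$ for which $y\mapsto e\cdot y$ is injective on $G$, and a unit vector $e'\perp e$. For $f(y)=(e\cdot y-k)^+$, the function $r\mapsto Kf(re')$ is convex and $o(|r|)$, hence constant. As $k$ is arbitrary, the law of $e\cdot y$ under $K(re',dy)$ does not depend on $r$. By injectivity $K(re',\cdot)=K(0,\cdot)$ for all $r$, which contradicts the error bound.
\end{proof}

\section{The Optimal Rate}

The smallest error with which $n$ periods can be discretized is
$$\mathcal E(h,n):=\sup_{\substack{\mu_0\preceq\dots\preceq\mu_n\\ \mu_t\in\cP(B)}}\ \ \inf_{\substack{\nu_0\preceq\dots\preceq\nu_n\\ \nu_t\in\cP(h\Z^d)}}\ \ \max_{0\le t\le n}W_1(\mu_t,\nu_t).$$
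Here each $\nu_t$ may depend on the whole sequence $(\mu_0,\dots,\mu_n)$ in any way. For $d=1$ the kernel $I_h$ gives $\mathcal E(h,n)\le h/2$ for all $n$.

\begin{theorem}\label{rate}
For $d\ge2$, $0<h\le1$ and $n\ge1$,
$$\frac1{15000}\min\{h\sqrt n,\sqrt h\}\le\mathcal E(h,n)\le C\min\{h\sqrt n,\sqrt h\}.$$
In particular, every order-preserving map $\Psi:\cP(B)\to\cP(h\Z^d)$, linear or not, satisfies $\sup_\mu W_1(\mu,\Psi(\mu))\ge\sqrt h/15000$.
\end{theorem}

\begin{proof}
\textbf{Step 1}: The upper bound. If $h\le\kappa^{-2}$, the choice $\nu_t=\mu_tK^h$ has error at most $C\sqrt h$. Otherwise the choice $\nu_t=\delta_0$ has error at most $1\le\kappa\sqrt h$. For the other bound we let the kernel depend on the date:
\begin{equation}\label{J}
J^h_tf:=I_hf_t,\qquad f_t:=\E f\big(\cdot+h(\xi_1+\dots+\xi_t)\big).
\end{equation}
This is a centered kernel to $h\Z^d$ with variance at most $d(t+1)h^2$. If $f$ is convex, so is each $f_t$, and Lemma~\ref{sandwich} gives
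\begin{equation}\label{Jmon}
J^h_tf\le f_{t+1}\le J^h_{t+1}f.
\end{equation}
Hence $\mu_tJ^h_t\preceq\mu_{t+1}J^h_{t+1}$, and $\mathcal E(h,n)\le h\sqrt{2dn}$.

\smallskip
\noindent\textbf{Step 2}: The marginals for the lower bound. The quantity $\mathcal E(h,n)$ is nondecreasing in $n$, and $\lfloor1/h\rfloor\ge1/(2h)$. So it suffices to prove that
\begin{equation}\label{goal}
\mathcal E(h,n)\ge h\sqrt n/10368\qquad\text{for }n\le1/h.
\end{equation}
Put $M=\lceil4\sqrt n\rceil\le5\sqrt n$ and $s=1/M$. Choose $\vartheta$ with $\sin\vartheta=h/(144s)$, which is possible because $h/s\le5$. Let
$$e=(\cos\vartheta,\sin\vartheta,0,\dots,0),\qquad e'=(-\sin\vartheta,\cos\vartheta,0,\dots,0).$$
Let $S$ be a simple random walk started at $0$ and stopped at $\pm M$, and let $\mu_t\in\cP(B)$ be the law of $sS_te$. These measures increase in convex order.

Take any $\nu_0\preceq\dots\preceq\nu_n$ on the grid and put $\delta=\max_tW_1(\mu_t,\nu_t)$. If $\delta\ge s/64$, then $\delta\ge1/(320\sqrt n)\ge h\sqrt n/320$, as required. So assume $\delta<s/64$. By (S) there is a martingale $Y$ with marginals $\nu_t$. Put $U_t=e\cdot Y_t$ and $U'_t=e'\cdot Y_t$.

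\smallskip
\noindent\textbf{Step 3}: We find an increment of $Y$ that has length of order $s$ and is almost parallel to $e$. Let $A_t=\{sk:k\in\Z,\ k\equiv t\bmod2\}$. We have $sS_t\in A_t$ unless $|S_t|=M$, and $\P(|S_t|=M)\le n/M^2\le1/16$. Coupling $\mu_t$ and $\nu_t$ optimally, we get
$$\P\big(\operatorname{dist}(U_t,A_t)>s/4\big)\le1/16+4\delta/s\le1/8.$$
The sets $A_t$ and $A_{t+1}$ are at distance $s$, so $\P(|U_{t+1}-U_t|<s/2)\le1/4$. By Markov's inequality, with probability at least $1/2$ more than $n/2$ of the increments of $U$ have size at least $s/2$.

Next, $\E|U_n|\le s\sqrt n+\delta\le2s\sqrt n$ and $\E|U_n'|\le\delta$. By (B), each of the inequalities
$$\sum_t(U_{t+1}-U_t)^2\le36^2s^2n,\qquad\sum_t(U'_{t+1}-U'_t)^2\le18^2\delta^2$$
fails with probability at most $1/6$. (If $\delta=0$, then $U'\equiv0$.) When both hold, fewer than $n/4$ increments of $U$ exceed $72s$ in size, and fewer than $n/4$ increments of $U'$ exceed $36\delta/\sqrt n$. Hence, with positive probability, some increment $y=Y_{t+1}-Y_t\in h\Z^d$ satisfies
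$$s/2\le|e\cdot y|\le72s,\qquad|e'\cdot y|\le36\delta/\sqrt n.$$

\noindent\textbf{Step 4}: The second coordinate of this vector is
$$y_2=(e\cdot y)\sin\vartheta+(e'\cdot y)\cos\vartheta\in h\Z.$$
The first summand has absolute value between $h/288$ and $h/2$, so its distance from $h\Z$ is at least $h/288$. Therefore $36\delta/\sqrt n\ge h/288$, which is \eqref{goal}.

For the last assertion take $n\ge1/h$ and $\nu_t=\Psi(\mu_t)$.
\end{proof}

\subsection{Supports other than grids}
Without the order constraint, $C\eps^{-d}$ points approximate every measure on $B$ to within $\eps$. One may ask whether well-placed points allow the same for an order-preserving kernel. They do not. In this subsection $\eps$ is a free parameter, and $N(\eps)$ is the least cardinality of a set $G\subset\R^d$ that admits an order-preserving kernel $K$ from $B$ with $\int|y-x|^2K(x,dy)\le\eps^2$ on $B$.

\begin{theorem}\label{points}
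For $d\ge2$ and $0<\eps\le1/64$ we have $c\,\eps^{-(2d-1)}\le N(\eps)\le C\eps^{-2d}$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{finite}. For the lower bound, let $G$ be finite and let $K$ be as above. Put $s=16\eps\le1/4$ and $B'=\{|x|\le1/4\}$. For a unit vector $e$, let $P_e$ be the orthogonal projection onto $e^\perp$. For $x\in B'$, (S) provides a martingale $(Y,Y')$ with
$$Y\sim K(x,\cdot),\qquad Y'\sim\tfrac12K(x+se,\cdot)+\tfrac12K(x-se,\cdot).$$

\noindent\textbf{Step 1}: We estimate $q(x,e):=\E|P_e(Y'-Y)|^2$. For $z\in B'\cap e^\perp$ and $|r|\le3/4$, let $\phi_z(r)=\int|P_ey-z|^2K(z+re,dy)$. This function is convex with values in $[0,\eps^2]$. So its slopes on $[-1/2,1/2]$ are at most $4\eps^2$ in size. By orthogonality of martingale increments, for $x=z+re$,
$$q(x,e)=\frac{\phi_z(r+s)+\phi_z(r-s)}2-\phi_z(r)=\frac12\int(s-|r'-r|)^+\,\phi_z''(dr').$$
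The integral of the right side over $|r|\le1/4$ is at most $4s^2\eps^2$. Hence the average of $q(\cdot,e)$ over $B'$ is at most $C_1s^2\eps^2$, where $C_1$ depends only on $d$.

\smallskip
\noindent\textbf{Step 2}: Put $L=\sqrt{8C_1}$. For $y\in G$, let $\Theta(y)$ be the set of unit vectors $e$ for which some $y'\in G$ satisfies
$$s/2\le|y'-y|\le2s,\qquad|P_e(y'-y)|\le Ls\eps.$$
Each of the events $|Y-x|>s/4$ and $\operatorname{dist}(Y',\{x\pm se\})>s/4$ has probability at most $1/16$. Outside them, $s/2\le|Y'-Y|\le2s$. Therefore
\begin{equation}\label{count}
K\big(x,\{y:|y-x|\le s/4,\ e\in\Theta(y)\}\big)\ge\frac78-\frac{q(x,e)}{L^2s^2\eps^2}.
\end{equation}
Average over $x\in B'$ and over $e$ uniform on the sphere. By Step 1 the right side averages to at least $3/4$. Each $y'$ contributes to $\Theta(y)$ a set of directions of measure at most $C\eps^{d-1}$, and on the left side only points with $|y'-x|\le3s$ occur. The average number of such points is at most $(12s)^d\,\#G$. Thus $3/4\le C\eps^{2d-1}\,\#G$.
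\end{proof}

\section{Approximating the prices by discretizing the marginals}

Let $\boldsymbol\mu=(\mu_0,\dots,\mu_n)$ be increasing in convex order in $\cP(\R^d)$. A \emph{model} for $\boldsymbol\mu$ is a filtered probability space with a martingale $X$ such that $X_t\sim\mu_t$, together with a stopping time $\tau\in\{0,\dots,n\}$. Given continuous payoffs $\Phi_0,\dots,\Phi_n:(\R^d)^{n+1}\to\R$ of at most linear growth, we consider
$$V(\boldsymbol\mu):=\sup\big\{\E\,\Phi_\tau(X):\ (X,\tau)\text{ is a model for }\boldsymbol\mu\big\}.$$
If $\Phi_t$ does not depend on $t$, this is the martingale transport problem. If $\Phi_t$ depends only on $x_0,\dots,x_t$, it is the highest price of an American option. For its identification with the super-hedging price, which we do not need, see \cite{HN,BZ,ADOT}. When the marginals are finitely supported, $V$ is the value of a finite linear program in the law of $(X,\tau)$.

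\subsection{Discretized market}
We put $\mu^h_t=\mu_tK_t$, where $(K_t)$ is one of the following:
\begin{itemize}
\item[(a)] $K_t=K^h$, as in \eqref{K};
\item[(b)] $K_t=\bar K^h$, as in Theorem~\ref{finite}, if $\mu_n$ is carried by $B$;
\item[(c)] $K_t=J^h_t$, as in \eqref{J}.
\end{itemize}
For compactly supported marginals, (b) and (c) give finitely supported $\mu_t^h$. The error
$$\delta_h:=\max_t\iint|y-x|\,K_t(x,dy)\,\mu_t(dx)$$
is at most $C\sqrt h\int(1+|x|)\,d\mu_n$ in cases (a) and (b), whatever $n$ is. In case (c) it is at most $h\sqrt{d(n+1)}$. In all three cases,
\begin{equation}\label{mon}
K_t(x,\cdot)\preceq\pi K_{t+1}\quad\text{whenever $\pi$ has mean $x$}
\end{equation}
(with $\pi\in\cP(B)$ in case (b)). For (a) and (b) this holds because $\delta_x\preceq\pi$. For (c) it follows from \eqref{Jmon} and Jensen's inequality.

\subsection{Consistency}
The next lemma shows that no model is lost in the discretization.

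\begin{lemma}\label{lift}
Let $(X,\tau)$ be a model for $\boldsymbol\mu$. On some filtered probability space there are a copy of $(X,\tau)$ and a process $Y$ such that $(Y,\tau)$ is a model for $\boldsymbol\mu^h$, and the conditional law of $Y_t$ given $X_t$ is $K_t(X_t,\cdot)$. In particular $\E|Y_t-X_t|\le\delta_h$ for all $t$.
\end{lemma}

\begin{proof}
Put $\zeta_t=(X_t,\tau\wedge(t+1))$ and $\omega^t=(\zeta_0,\dots,\zeta_t)$. Let $\pi_t(\omega^t,\cdot)$ be the conditional law of $\zeta_{t+1}$ given $\omega^t$. Its first marginal has mean $X_t$ almost surely. We construct $(\zeta_t,Y_t)$ recursively, so that $\omega^t$ has its original law and the conditional law of $Y_t$ given $\omega^t$ is $K_t(X_t,\cdot)$. For $t=0$, draw $\zeta_0$ and then $Y_0\sim K_0(X_0,\cdot)$.

Suppose this is done up to time $t$. Consider the probability measure
$$Q(\omega^t;d\zeta,dy)=\pi_t(\omega^t,d\zeta)\,K_{t+1}(x,dy),$$
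where $x$ is the first component of $\zeta$. By \eqref{mon}, its $y$-marginal dominates $K_t(X_t,\cdot)$ in convex order. By (S) there is a martingale transition $m(\omega^t;y,dy')$, measurable in $\omega^t$, that carries $K_t(X_t,\cdot)$ to this marginal. Given the whole past, draw $Y_{t+1}$ from $m(\omega^t;Y_t,\cdot)$. Then draw $\zeta_{t+1}$ from the conditional law of $\zeta$ given $y=Y_{t+1}$ under $Q(\omega^t;\cdot)$. Given $\omega^t$ alone, the pair $(\zeta_{t+1},Y_{t+1})$ then has law $Q(\omega^t;\cdot)$. This completes the induction.

In the filtration $\sigma(\omega^t,Y_0,\dots,Y_t)$, the process $Y$ is a martingale and $\tau$ is a stopping time.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{conv}
For each of the schemes (a), (b) and (c), $\lim_{h\to0}V(\boldsymbol\mu^h)=V(\boldsymbol\mu)$. Moreover, if $|\Phi_t(x)-\Phi_t(y)|\le\sum_kL_k|x_k-y_k|$ for all $t$, then
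\begin{equation}\label{onesided}
V(\boldsymbol\mu)\le V(\boldsymbol\mu^h)+\delta_h\sum_kL_k.
\end{equation}
\end{theorem}

\begin{proof}
Fix a model $(X,\tau)$ for $\boldsymbol\mu$, and let $Y$ be given by Lemma~\ref{lift}. The law of $(Y,\tau)$ converges to that of $(X,\tau)$ in $W_1$ as $h\to0$. Hence $\liminf V(\boldsymbol\mu^h)\ge\E\,\Phi_\tau(X)$. In the Lipschitz case we also have $\E\,\Phi_\tau(X)\le\E\,\Phi_\tau(Y)+\delta_h\sum_kL_k$. Taking the supremum over models gives $\liminf V(\boldsymbol\mu^h)\ge V(\boldsymbol\mu)$ and \eqref{onesided}.

Conversely, choose $h_j\to0$ and models $(Y^j,\tau^j)$ for $\boldsymbol\mu^{h_j}$ whose values tend to $\limsup V(\boldsymbol\mu^h)$. The marginals converge in $W_1$, so the $Y^j$ are tight and uniformly integrable. Along a subsequence, $(Y^j,\tau^j)$ converges in law to some $(X,\tau)$ with $X_t\sim\mu_t$, and the values converge to $\E\,\Phi_\tau(X)$. For bounded continuous $g$, the identities
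$$\E\big[(Y^j_{t+1}-Y^j_t)\,g\big(Y^j_0,\dots,Y^j_t,\tau^j\wedge(t+1)\big)\big]=0$$
pass to the limit. Thus $(X,\tau)$ is a model for $\boldsymbol\mu$ in the filtration $\sigma(X_0,\dots,X_t,\tau\wedge(t+1))$. It follows that $\limsup V(\boldsymbol\mu^h)\le V(\boldsymbol\mu)$.
\end{proof}

\begin{remark}\label{rem:rate}
Let $d\geq2$. Using the better of (a) and (c), the error term in \eqref{onesided} is $O(\min\{h\sqrt n,\sqrt h\})$ for marginals on $B$. No choice of grid marginals does better in general. Indeed, by Kantorovich duality each distance $W_1(\mu_t,\nu_t)$ in Theorem~\ref{rate} is the pricing error of a $1$-Lipschitz function of $X_t$.

In the other direction, no rate can hold uniformly in the marginals. In scheme (b), $V(\boldsymbol\mu^h)$ is continuous in $\boldsymbol\mu$, because the value of a bounded linear program is continuous in its right-hand side wherever it is feasible. Uniform convergence would make $V$ continuous on marginals carried by $B$. This is false for $n=1$ and $\Phi=-|x_1-x_0|$ by \cite{BJ}.
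\end{remark}

\subsection{A continuum of marginals}
Let $(\mu_t)_{t\in[0,1]}$ be increasing in convex order and continuous in $W_1$. Let $\Phi$ be a Lipschitz functional on $L^1([0,1];\R^d)$, such as the payoff of an Asian basket option. Denote by $V$ the supremum of $\E\,\Phi(X)$ over c\`adl\`ag martingales with $X_t\sim\mu_t$ for all $t$. Denote by $V^{h,n}$ the supremum over martingales that are constant on each $[k/n,(k+1)/n)$ and have law $\mu_{k/n}K^h$ at time $k/n$, $k=0,\dots,n$. If $\mu_1$ is carried by $B$, we may use $\bar K^h$ instead, and $V^{h,n}$ is then a finite linear program.

\begin{theorem}
We have $V^{h,n}\to V$ as $h\to0$ and $n\to\infty$, with no condition linking $h$ and $n$.
\end{theorem}

\begin{proof}
For a martingale $Y$ on $[0,1]$, let $(\Pi_mY)_t=Y_{\lfloor mt\rfloor/m}$. For every $r>0$,
\begin{equation}\label{step}
\E\|Y-\Pi_mY\|_{L^1}\le\frac1m\sum_{k<m}\E|Y_{(k+1)/m}-Y_{k/m}|\le\frac r{\sqrt m}+2\,\E\big[|Y_1|1_{\{|Y_1|>r\}}\big].
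\end{equation}
To see the last bound, split $Y_1$ according to whether $|Y_1|\le r$, and use orthogonality of increments for the bounded part.

Let $X$ be admissible for $V$. Applying Lemma~\ref{lift} to $(X_{k/n})_k$, we get $Y$ admissible for $V^{h,n}$ with $\E\|Y-\Pi_nX\|_{L^1}\le C\sqrt h\int(1+|x|)\,d\mu_1$. With \eqref{step} this gives $\liminf V^{h,n}\ge V$.

Now let $Y^j$ be admissible for $V^{h_j,n_j}$, where $h_j\to0$ and $n_j\to\infty$. For each $t$, the law of $Y^j_t$ converges to $\mu_t$ in $W_1$. Along a subsequence, $(Y^j_t)_{t\in\mathbb Q\cap[0,1]}$ converges in law to a martingale. Its right limits, together with its value at $1$, form a c\`adl\`ag martingale $X$ with marginals $\mu_t$. At rational times $X$ agrees with the limit, since a martingale pair with equal marginals is almost surely constant. Hence $\E\,\Phi(\Pi_mY^j)\to\E\,\Phi(\Pi_mX)$ for each $m$. The variables $Y_1^j$ are uniformly integrable, so \eqref{step} gives $\E\,\Phi(Y^j)\to\E\,\Phi(X)\le V$. Therefore $\limsup V^{h,n}\le V$.
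\end{proof}

\appendix
\section{Proof of Theorem~\ref{finite}}\label{appA}

We use the notation of Section 2, so that $\eps=\kappa\sqrt h$, and we take $h$ small with $1/h\in\mathbb N$. Let $R=[-2,2]^d$. Let $A=\{\pm4d\,e_j:j=1,\dots,d\}$, where $(e_j)$ is the standard basis, and put $G_h=(R\cap h\Z^d)\cup A$. For $a=\pm4d\,e_j$, set $\lambda_a(y)=\frac1{2d}\pm\frac{y_j}{8d}$. For a function $f$ on $G_h$ define
$$\ell_f=\sum_{a\in A}f(a)\lambda_a,\qquad\Gamma(f)=\frac1{2d}\sum_{a\in A}f(a)-f(0).$$
Let $\tilde f$ be the function on $h\Z^d$ that equals $f$ in $R$ and $\ell_f$ outside $R$. For $x\in B$ we put
\begin{equation}\label{Kbar}
\bar K^hf(x):=(1-h)\,K^h\tilde f(x)+h\Big[\ell_f(x)-\frac{1-|x|^2}4\,\Gamma(f)\Big].
\end{equation}
This is linear in $f$ and continuous in $x$. If $f$ is affine, then $\ell_f=\tilde f=f$ and $\Gamma(f)=0$, so $\bar K^hf=f$.

\smallskip
\noindent\textbf{Step 1}: A tail estimate. Let $g$ be a function on $h\Z^d$ that vanishes in $R$ and satisfies $|g(y)|\le|y|$. We claim that
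\begin{equation}\label{tail}
|K^hg|\le Ch^{5/2},\qquad\|\nabla^2K^hg\|\le Ch^{3/2}\qquad\text{on }B.
\end{equation}
Indeed, $I_hg$ vanishes on $R$, and $|I_hg(z)|\le2|z|$ elsewhere. Let $x\in B$ and $s=\sigma(x)\in[\eps,\sqrt2\eps]$. If $x+sZ\notin R$, then $s|Z|>1$, and so $|x+sZ|\le2(s|Z|)^5$. Since $\E|Z|^5<\infty$, we get $\E|I_hg(x+sZ)|\le C\eps^5$. This is the first bound. The second follows from it by \eqref{Dp} and the chain rule, because $|\nabla\sigma|\le\eps$ and $\|\nabla^2\sigma\|\le\eps$.

\smallskip
\noindent\textbf{Step 2}: $\bar K^h$ is a centered kernel. In \eqref{Kbar}, the coefficient of $f(y)$ is nonnegative for $y\in R\cap h\Z^d$. For $a\in A$ we have $|\lambda_a(y)|\le|y|$ outside $R$, and $\lambda_a\ge3/(8d)$ on $B$. By \eqref{tail}, the coefficient of $f(a)$ is at least
$$h\Big(\frac3{8d}-\frac1{8d}\Big)-Ch^{5/2},$$
which is positive for small $h$. Since affine functions are reproduced, the coefficients sum to one and have mean $x$.

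For the variance, fix $x\in B$ and take $f(y)=|y-x|^2$. Then $\tilde f(y)\le f(y)+C|y|1_{\{y\notin R\}}$, and the bracket in \eqref{Kbar} is at most $C$. So \eqref{var} and \eqref{tail} give $\bar K^hf(x)\le Ch$.

\smallskip
\noindent\textbf{Step 3}: $\bar K^h$ preserves convexity. Let $f$ be convex on $\R^d$. Subtracting an affine function changes neither $\Gamma:=\Gamma(f)$ nor the Hessian of $\bar K^hf$. So we may assume $f\ge f(0)=0$. Then $\sum_af(a)=2d\Gamma$, and $0\le f\le2d\Gamma$ on the convex hull of $A$, which contains $[-4,4]^d$. Consequently all subgradients of $f$ at points of $R$ have norm at most $d\Gamma$.

Let $\bar f$ be the supremum of the supporting affine functions of $f$ at points of $R$. It is convex and $d\Gamma$-Lipschitz, and it equals $f$ on $R$. The grid function $g=\tilde f-\bar f$ vanishes in $R$. Outside $R$ it satisfies $|g(y)|\le|\ell_f(y)|+|\bar f(y)|\le3d\Gamma|y|$. By Theorem~\ref{main}, $K^h\bar f$ is convex. By \eqref{tail}, $\|\nabla^2K^hg\|\le C\Gamma h^{3/2}$ on $B$. The bracket in \eqref{Kbar} has Hessian $\Gamma/2$ times the identity. Hence, for every unit vector $\theta$ and for small $h$,
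$$\partial_\theta^2\bar K^hf\ge\Big(\frac h2-Ch^{3/2}\Big)\Gamma\ge0\qquad\text{on }B.$$
By \eqref{crit}, $\bar K^h$ is order-preserving. \qed

\end{document}
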